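\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\e{\mathrm e}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}
\def\1{{\bf 1}}
\def\HH{\mathcal H}
\def\UU{\mathcal U}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\pf{\noindent{\it Proof.} }
\def\eop{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Variance asymptotics and central limit theorems for the unbounded excursion component of random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume, surface area and Euler curvature of the unbounded excursion component of the monochromatic random wave $f$ on $\R^d$ are studied in a window of size $R$. After centering, each is shown to equal a multiple of $\int(f^2-1)$, up to an error of variance $O(R^d\log R)$. Exact variance asymptotics of order $R^{d+1}$ and a central limit theorem follow. The levels with smaller variance are characterized, and for the volume there are none. This answers a question of McAuley (2024) at all supercritical levels in the plane and at all sufficiently low levels in higher dimensions. A second application concerns long memory fields. The proofs extend the Hermite rank bounds for Gaussian subordinated arrays to non-local functionals, and include a stretched exponential bound for subcritical connection probabilities.
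\end{abstract}

\section{Introduction}

This paper determines the fluctuations of the unbounded part of an excursion set for two classes of strongly correlated Gaussian fields. The main result (Theorem \ref{wave} of Section \ref{appl}) concerns the monochromatic random wave, the stationary Gaussian field $f$ on $\R^d$ whose spectral measure is uniform on the unit sphere. Let $\UU_\ell$ be the union of the unbounded components of $\{f\ge\ell\}$, and let $\theta(\ell):=\P(0\in\UU_\ell)$. In the plane, where the critical level is zero, we prove that for every $\ell<0$
\[
\theta'(\ell)<0,\qquad \Var\,\mathrm{Area}\big(\UU_\ell\cap\{|x|\le R\}\big)\sim\tfrac83\,\ell^2\,\theta'(\ell)^2R^3 ,
\]
and that this area satisfies a central limit theorem (CLT). The theorem also covers the surface area and the Euler curvature, convex windows, and higher dimensions. The second result (Theorem \ref{long}) is the analogue for a class of fields with covariance of order $|x|^{-\alpha}$, $0<\alpha<d$.

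McAuley (2024) proved CLTs for the volume, surface area and Euler characteristic of $\UU_\ell$ when the field is weakly dependent. Quantitative versions are given in McAuley (2026) and Cheng {\it et al.} (2026). Question 4 of McAuley (2024) asks whether, for monochromatic waves, these functionals have variance of order $R^{d+1}$, and whether there are anomalous levels with smaller variance. A companion question concerns regularly varying covariances. To our knowledge both have remained open. The order $R^{d+1}$ is suggested by local functionals, such as the volume of the whole excursion set, for which the second Wiener chaos dominates; see Marinucci and Wigman (2011).

The closest work on non-local functionals is McAuley and Muirhead (2025). They combine chaos expansions with tail bounds for bounded clusters to prove limit theorems for the number of clusters of the lattice free field, and they suggest the unbounded component as a further problem. We follow this general plan. Their proof uses a decomposition of the field with an i.i.d.\ summand, which smooth fields do not have. It also needs a superpolynomial tail bound for bounded clusters. For the random plane wave, the bounds known to us (Muirhead {\it et al.}, 2023; Muirhead, 2023) are at best polynomial.

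Our starting point is the approach of Bardet and Surgailis (2013) to non-stationary Gaussian subordinated arrays, which builds on Taqqu (1977) and Arcones (1994). Sums and products of functions of weakly correlated Gaussian vectors are estimated there through three quantities only: the $L^2$ norms, the Hermite rank and the row sums of the correlations. No regularity is needed, so a function may be replaced by any good $L^2$ approximation. This does not apply directly here. Membership in $\UU_\ell$ depends on the whole field, and a random wave is analytic, so its restriction to any ball determines it everywhere. In Section \ref{moment} we therefore approximate along Gaussian subspaces of growing size. We also give a row-sum bound for products of arbitrarily many factors. Section \ref{clt} derives a general CLT from the first bound. Section \ref{geom} uses the second to show that this CLT applies to $\UU_\ell$.

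Two restrictions remain when $d\ge3$. We treat the levels at which $\{f\le\ell\}$ is strongly subcritical, not the whole supercritical phase. We also work with the Euler curvature measure, which omits the contribution of the boundary of the window to the Euler characteristic. Neither restriction is present in the plane (see Remark \ref{euler}).

\medskip
\noindent{\bf Notation.} Throughout, $d\ge2$ and $f$ is a smooth, centered, stationary and isotropic Gaussian field on $\R^d$ with covariance $K$ and $K(0)=1$. The closed ball of radius $r$ about $0$ is $B_r$. We fix a compact convex set $D$ with nonempty interior and put, for $R\ge2$,
\[
D_R:=RD,\qquad {\cal E}_s:=\int_D\int_D|x-y|^{-s}\dd x\dd y,\qquad
\delta_R:=\begin{cases}\log R,&d=2,\\ 1,&d\ge3.\end{cases}
\]
We write $\|\cdot\|$ for $L^2$ norms and $\hat\varphi(\zeta):=\int\e^{\ii x\cdot\zeta}\varphi(x)\dd x$. The positive constants $C,c$ may vary, but never depend on the scales $r,R,L$.

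\section{Two moment bounds}\label{moment}

Let $\HH$ be a Gaussian Hilbert space containing the variables $f(x)$, with a strongly continuous group of isometries $(\tau_x)_{x\in\R^d}$ such that $\tau_xf(y)=f(x+y)$. The same symbol denotes the induced shift of $\sigma(\HH)$-measurable variables. Let $J_n$ be the projection on the $n$th Wiener chaos and $J_{\ge m}:=\sum_{n\ge m}J_n$. Thus $J_{\ge m}\xi$ has Hermite rank at least $m$.

Fix $\alpha,\kappa>0$. An increasing family $(\HH_r)_{r\ge1}$ of closed subspaces of $\HH$, with orthogonal projections $\Pi_r$, is called a {\it localization of order $A$} if
\begin{align}
\|\Pi_r\tau_x\Pi_r\|_{\rm op}&\le Cr^\kappa(1+|x|)^{-\alpha},&&x\in\R^d,\label{loc1}\\
\|(I-\Pi_r)\partial^{\bf k}f(x)\|&\le Cr^{-A},&&x\in B_r,\ |{\bf k}|\le d+3.\label{loc2}
\end{align}
By the Sobolev embedding, (\ref{loc2}) implies
\begin{equation}\label{sob}
\E\|f-\Pi_rf\|_{C^3(B_r)}\le Cr^{d-A}.
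\end{equation}
We say that $f$ satisfies $({\rm H}_\alpha)$ if, for one fixed $\kappa$, it has localizations of every order.

Write $\E_r$ for conditional expectation given $\HH_r$. A bounded family $\Xi\subset L^2(\sigma(\HH))$ is {\it quasi-local} if for every $A$ there is $A'$ such that, for each localization of order $A'$,
\[
\sup_{\xi\in\Xi}\|\xi-\E_r\xi\|\le Cr^{-A}.
\]
Every $\xi\in\Xi$ then has the expansion
\begin{equation}\label{tele}
\xi=\sum_{j\ge0}\Delta_j\xi,\qquad \Delta_0:=\E_1,\quad\Delta_j:=\E_{2^j}-\E_{2^{j-1}},\qquad\|\Delta_j\xi\|\le C2^{-jA}.
\end{equation}
The first lemma is the quasi-local version of Bardet and Surgailis (2013, Theorem 1(i)).

\begin{lem}\label{rank}
Assume $({\rm H}_\alpha)$. Let $\Xi$ be quasi-local and $m\ge1$. Then
\begin{equation}\label{cov}
\big|\E[J_{\ge m}\xi\cdot\tau_xJ_{\ge m}\xi']\big|\le C(1+|x|)^{-m\alpha},\qquad\xi,\xi'\in\Xi.
\end{equation}
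Consequently, for any set $V\subset d^{-1}\Z^d\cap B_R$ and any $\xi_z\in\Xi$,
\begin{equation}\label{array}
\Big\|J_{\ge m}\sum_{z\in V}\tau_z\xi_z\Big\|^2\le C\,\#V\int_{B_R}(1+|x|)^{-m\alpha}\dd x.
\end{equation}
\end{lem}

\pf Let $\eta_1,\eta_2$ have Hermite rank at least $m$ and be measurable with respect to subspaces with projections $P_1,P_2$. Their $n$th chaos kernels satisfy $\langle h_1,h_2\rangle=\langle h_1,(P_1P_2)^{\otimes n}h_2\rangle$. Summing over $n\ge m$ gives Arcones' inequality in its dimension-free form (cf.\ Soulier, 2001):
\[
|\E\eta_1\eta_2|\le\|P_1P_2\|_{\rm op}^m\,\|\eta_1\|\,\|\eta_2\|.
\]
Use (\ref{tele}) with $A=m\kappa+1$. The operators $J_{\ge m}$ and $\E_r$ commute. Hence the last inequality applies to $J_{\ge m}\Delta_i\xi$ and $\tau_xJ_{\ge m}\Delta_j\xi'$, with the subspaces $\HH_r$ and $\tau_x\HH_r$, $r=2^{\max(i,j)}$. By (\ref{loc1}), the left side of (\ref{cov}) is at most
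\[
C(1+|x|)^{-m\alpha}\sum_{i,j\ge0}2^{m\kappa\max(i,j)-(i+j)A},
\]
and the series converges. Summing (\ref{cov}) over pairs of points of $V$ gives (\ref{array}). \eop

Taking $\xi=\xi'=f(0)$ shows that $({\rm H}_\alpha)$ implies $|K(x)|\le C(1+|x|)^{-\alpha}$.

Lemma 1 of Bardet and Surgailis (2013) treats products of $p$ factors when the correlations are small compared with $1/p$. We need to let $p\to\infty$ with only the row sums small. This is possible for exponentials of Lipschitz functions, by the classical Gaussian interpolation formula (see Piterbarg, 1996). Related two-factor inequalities appear in Muirhead (2023).

\begin{lem}\label{prod}
Let $G_1,\dots,G_p$ be closed cubes, and let $F_i:C(G_i)\to\R$ be bounded and $a$-Lipschitz for the supremum norm. Put
\[
Q:=\max_i\sum_{j\ne i}\ \max_{x\in G_i,\,y\in G_j}|K(x-y)|.
\]
Then
\[
\E\prod_{i=1}^p\e^{F_i(f)}\le\e^{pa^2Q/2}\prod_{i=1}^p\E\,\e^{F_i(f)}.
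\]
\end{lem}

\pf Replace $f$ on $G_i$ by its multilinear interpolation from a fine grid, and then mollify $F_i$. Neither operation increases the Lipschitz constant. By bounded convergence we may therefore assume that $F_i$ is a smooth function of a finite vector $X_i$ of values of $f$ on $G_i$, with $\sum_u|\partial_uF_i|\le a$.

For $t\in[0,1]$, multiply all covariances between different vectors $X_i$ by $t$, and let $\E^t$ be the corresponding expectation. The function $\phi(t):=\E^t\e^{\sum_iF_i}$ satisfies
\[
\phi'(t)=\sum_{i<j}\sum_{u,v}\Cov(X_i^{(u)},X_j^{(v)})\,\E^t\big[\partial_uF_i\,\partial_vF_j\,\e^{\sum_kF_k}\big]\le\tfrac12pa^2Q\,\phi(t).
\]
Integrate from $0$ to $1$. \eop

\section{A CLT for quasi-local random measures}\label{clt}

We consider two models.

\medskip\noindent{\bf Model W (monochromatic wave).} Here $K(x)=\int\e^{\ii x\cdot\omega}\rho({\rm d}\omega)$, where $\rho$ is the uniform probability measure on $\mathbb S^{d-1}$, and $\alpha:=(d-1)/2$. Let $I_n$ be the multiple Wiener--It\^o integrals of the spectral representation. Then $\HH$ consists of the variables $I_1(h)$ with $h\in L^2(\rho)$ and $h(-\omega)=\overline{h(\omega)}$, and $f(x)=I_1(\e^{\ii x\cdot\omega})$.

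\medskip\noindent{\bf Model L (long memory).} Let $0<\alpha<d$ and $\beta:=(d+\alpha)/2$. Let $W$ be white noise on $\R^d$, $\HH=W(L^2(\R^d))$ and $f(x)=W(q(\cdot-x))$. The function $q$ is smooth and radial, $\|q\|=1$, and $q$ has a termwise differentiable asymptotic expansion
\begin{equation}\label{q}
q(y)\sim\sum_{j\ge0}b_j|y|^{-\beta_j}\quad(|y|\to\infty),\qquad b_0\ne0,\quad\beta=\beta_0<\beta_1<\dots\to\infty.
\end{equation}
An example is $q(y)=c(1+|y|^2)^{-\beta/2}$. By the Riesz composition formula, $K(x)=q*q(x)\sim c_q|x|^{-\alpha}$ with $c_q>0$.

\begin{prop}\label{models}
Both models satisfy $({\rm H}_\alpha)$.
\end{prop}

\pf In Model W, let $\HH_r$ correspond to the polynomials in $\omega$ of degree at most $\lceil6r\rceil+d+3$. For $x\in B_r$ and $n=\lceil 6r\rceil$, the Taylor remainder of order $n$ of $\e^{\ii x\cdot\omega}$ is at most $r^n/n!\le2^{-6r}$. This gives (\ref{loc2}) for all $A$. By stationary phase there is $k=k(d)$ with
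\[
\Big|\int\e^{\ii x\cdot\omega}h\,\overline{h'}\dd\rho\Big|\le C(1+|x|)^{-\alpha}\|h\|_{C^k}\|h'\|_{C^k}.
\]
For our polynomials, the Sobolev embedding on the sphere gives $\|h\|_{C^k}\le Cr^{k+d}\|h\|$. This proves (\ref{loc1}).

In Model L, fix an integer $n>A+d$. Let $\cal G$ be the span of the functions $\partial^{\bf k}|y|^{-\beta_j}$ with $\beta_j+|{\bf k}|<n$. Put $T:=2r^2$, and let $\HH_r$ correspond to the functions in $L^2$ that agree outside $B_T$ with an element of $\cal G$. For $x\in B_r$ and $|y|>T$, (\ref{q}) and Taylor's formula approximate $\partial^{\bf k}q(y-x)$ by an element of $\cal G$ within $C(r/|y|)^n$. This error has $L^2$ norm $O(r^{d-n})$, which proves (\ref{loc2}).

Write $g\in\cal G$ as $\sum_eg_e$, with $g_e$ homogeneous of degree $-e\le-\beta$. Equivalence of norms on the finite-dimensional space $\cal G$, followed by scaling, gives
\begin{equation}\label{hom}
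|g_e(y)|\le CT^{e-d/2}|y|^{-e}\,\|g\|_{L^2(B_T^c)}.
\end{equation}
So a unit vector $h$ of our subspace satisfies $|h(y)|\le CT^{\alpha/2}|y|^{-\beta}$ outside $B_T$, and $\int_{B_T}|h|\le CT^{d/2}$. For two such vectors and $|x|\ge4T$ we obtain
\[
|\langle h,h'(\cdot-x)\rangle|\le C(T/|x|)^\beta+C(T/|x|)^\alpha\le C(T/|x|)^\alpha.
\]
For $|x|<4T$ the bound $1$ suffices. Thus (\ref{loc1}) holds with $\kappa=2\alpha$. \eop

Let $M$ be a $\sigma(\HH)$-measurable random signed measure on $\R^d$ with $\E|M|(B_1)^2<\infty$. We call $M$ {\it stationary} if $\tau_xM(S)=M(S+x)$, and {\it isotropic} if rotations of $f$ act on it in the same way. We call it {\it quasi-local} if the family $\{M(S):S\subset B_1\text{ convex and Borel}\}$ is quasi-local. Put
\[
Y_R:=\int_{D_R}(f(x)^2-1)\dd x,\qquad c_d:=2^{d-2}\Gamma(d/2)^2/\pi.
\]

\begin{thm}\label{general}
Let $M$ be stationary and quasi-local.
\begin{enumerate}
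\item[(i)] Under $({\rm H}_\alpha)$, for each $m\ge1$,
\[
\|J_{\ge m}M(D_R)\|^2\le CR^d\int_{B_R}(1+|x|)^{-m\alpha}\dd x.
\]
\item[(ii)] In Model W, let $M$ also be isotropic. There is $\lambda\in\R$ such that
\[
\|M(D_R)-\E M(D_R)-\lambda Y_R\|^2\le CR^d\delta_R.
\]
Moreover, $\Var\,Y_R\sim2c_d{\cal E}_{d-1}R^{d+1}$, and $Y_R/\|Y_R\|$ is within Wasserstein distance $CR^{-(d-1)/2}$ of ${\cal N}(0,1)$.
\item[(iii)] In Model L there is $\lambda\in\R$ such that
\[
\Big\|M(D_R)-\E M(D_R)-\lambda\int_{D_R}f\Big\|^2=o(R^{2d-\alpha}).
\]
\end{enumerate}
\end{thm}

The statements about $Y_R$ alone are known, and are included for convenience.

\medskip
\pf (i) Cut $D_R$ by the half-open cubes of side $1/d$ centered on $d^{-1}\Z^d$. There are $O(R^d)$ pieces, each a translate of a convex subset of $B_1$. Apply (\ref{array}).

For the other parts, write $M(\varphi):=\int\varphi\dd M$ and set
\begin{equation}\label{xi}
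\chi:=\1_{B_{1/4}}/|B_{1/4}|,\qquad\xi:=M(\chi).
\end{equation}
For bounded, compactly supported $\varphi$, stationarity gives
\begin{equation}\label{conv}
\int\varphi(x)\tau_x\xi\dd x=M(\varphi*\chi)=\int\chi(x)\tau_xM(\varphi)\dd x.
\end{equation}

(ii) Part (i) with $m=4$ gives $\|J_{\ge4}M(D_R)\|^2\le CR^d\delta_R$. For $n=1,2,3$, write $J_n\xi=I_n(h_n)$ with $h_n$ symmetric. By (\ref{tele}), $h_n$ is a sum over $j$ of polynomials of degree $O(2^j)$, whose norms are $O(2^{-jA})$ for every $A$. This series converges in $C^1$.

Put $\zeta:=\omega_1+\dots+\omega_n$. The shift $\tau_x$ multiplies kernels by $\e^{\ii x\cdot\zeta}$, and $\hat\chi\ge\cos(3/4)>0$ on $B_3$. Hence (\ref{conv}) yields
\[
J_nM(D_R)=I_n\big(k_n\,\hat\1_{D_R}(\zeta)\big),\qquad k_n:=h_n/\hat\chi(\zeta)\in C^1.
\]
By isotropy and Hermitian symmetry,
\begin{equation}\label{lam}
\lambda:=k_2(\omega,-\omega)=h_2(\omega,-\omega)
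\end{equation}
is a real constant. Thus $|k_2-\lambda|\le C|\zeta|$. Since $Y_R=I_2(\hat\1_{D_R}(\zeta))$, it follows that
\[
\|(J_1+J_2+J_3)M(D_R)-\lambda Y_R\|^2\le C\int|\hat\1_{D_R}|^2\dd\sigma,\qquad\sigma:=\rho+|\zeta|^2\rho^{*2}+\rho^{*3}.
\]
The density of $\rho^{*2}$ is $c|\zeta|^{-1}(4-|\zeta|^2)^{(d-3)/2}$ on $|\zeta|<2$. So the finite radial measure $\sigma$ has a bounded density on $B_{1/2}$, and this ball contributes $O(R^d)$ by Plancherel's theorem. For any convex body,
\[
\int|\hat\1_D(t\omega)|^2\rho({\rm d}\omega)\le Ct^{-d-1}
\]
(Brandolini {\it et al.}, 2003). Hence the complement of $B_{1/2}$ contributes $O(R^{d-1})$. This proves the first assertion.

Bessel asymptotics give $K(x)^2=c_d|x|^{1-d}(1+\cos(2|x|-(d-1)\pi/2))+O(|x|^{-d})$ as $|x|\to\infty$. The asymptotics of $\Var\,Y_R=2\int_{D_R}\int_{D_R}K(x-y)^2\dd x\dd y$ then follow from the Riemann--Lebesgue lemma.

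Finally, $Y_R=\sum_je_j(\eta_j^2-1)$, where the $\eta_j$ are independent standard Gaussians and the $e_j$ are the eigenvalues of the covariance operator on $L^2(D_R)$. The estimate $\int_{B_R}|\widehat{h\rho}|^2\le CR\|h\|^2$ (H\"ormander, 1983, Theorem 7.1.26) gives $e_j\le CR$. So the Lyapunov ratio is at most $C\max_je_j/\|Y_R\|\le CR^{-(d-1)/2}$. For independent summands this ratio bounds the Wasserstein distance, up to a constant.

(iii) Part (i) gives $\|J_{\ge2}M(D_R)\|^2=o(R^{2d-\alpha})$. For $|y|\le1/4$, only $O(R^{d-1})$ cubes contribute to $M(D_R)-M(D_R+y)$. By (\ref{array}) with $m=1$, this difference has variance $O(R^{2d-1-\alpha})$. In view of (\ref{conv}), we may therefore replace $J_1M(D_R)$ by $W(\1_{D_R}*k)$, where $J_1\xi=W(k)$.

Choose $\beta'$ and $p$ with
\[
\beta<d/p<\beta'<\min(d,\beta_1,\beta+1).
\]
In particular $1<p<2$. By (\ref{tele}) with $A=2d+1$, we have $k=\sum_jk^{(j)}$, where $\|k^{(j)}\|\le C2^{-jA}$ and $k^{(j)}$ agrees with an element of $\cal G$ outside the ball of radius $T_j=2\cdot4^j$. The component of degree $-\beta$ of that element has the form $\lambda_jb_0|y|^{-\beta}$. By (\ref{hom}), $|\lambda_j|\le CT_j^{\alpha/2}\|k^{(j)}\|$. H\"older's inequality inside the ball, and (\ref{q}) and (\ref{hom}) outside it, give $\|k^{(j)}-\lambda_jq\|_{L^p}\le CT_j^d\|k^{(j)}\|$. Summing over $j$,
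\begin{equation}\label{first}
k=\lambda q+k',\qquad k'\in L^p.
\end{equation}
Now $W(\1_{D_R}*q)=\int_{D_R}f$, while Young's inequality gives $\|\1_{D_R}*k'\|^2\le CR^{3d-2d/p}=o(R^{2d-\alpha})$. \eop

\section{Quasi-locality of the unbounded component}\label{geom}

In this section $f$ satisfies $({\rm H}_\alpha)$. By isotropy the vector $(f(0),\nabla f(0))$ is non-degenerate. Each fixed level is therefore a.s.\ a regular value of $f$; see also (\ref{bul}) below.

\subsection{A stretched exponential bound}

Let ${\cal A}_u(y,L)$ be the event that a path in $\{f\ge u\}$ joins $y+[-L,L]^d$ to the boundary of $y+[-2L,2L]^d$. Define
\[
\pi(u,L):=\P({\cal A}_u(0,L)),\qquad\ell_*:=\inf\{u>0:\liminf_{L\to\infty}\pi(u,L)=0\}.
\]
We use one result from percolation theory. Muirhead {\it et al.} (2023) prove, for a class of planar fields containing Models W and L, that for each $u>0$ the probability that $\{f\ge-u\}$ crosses a rectangle of fixed aspect ratio tends to one as the rectangle grows. Apply this to $-f$. Four such crossings form a circuit that excludes ${\cal A}_{2u}(0,L)$. Hence
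\begin{equation}\label{planar}
\ell_*=0\quad\text{in both models when }d=2.
\end{equation}
The next proof uses a tree renormalization of the kind found in Rodriguez and Sznitman (2013), with Lemma \ref{prod} as the decoupling step.

\begin{prop}\label{decay}
We have $\ell_*<\infty$. If $u>\ell_*$ and $0<\gamma<\min(\alpha,1)$, then
\[
\P\big(\{f\ge u\}\cap B_{4r}\text{ contains a path of diameter}\ge r\big)\le C\e^{-cr^\gamma}.
\]
\end{prop}

\pf Choose integers $b,s\ge2$ with $s^\gamma\le b\le\min(s/9,s^\alpha/2)$, and put $L_k:=s^kL$. Let $y\in L_{k+1}\Z^d$. A path realizing ${\cal A}_u(y,L_{k+1})$ meets each of the surfaces
\[
|x-y|_\infty=L_{k+1}+9iL_k,\qquad0\le i<b.
\]
So the $i$th surface contains a point $y_i\in L_k\Z^d$ for which ${\cal A}_u(y_i,L_k)$ occurs. Call these points the children of $y$. Each child has at most $(5s)^d$ possible positions.

Iterating from ${\cal A}_u(0,L_n)$ produces a tree with $p=b^n$ leaves $z$, and ${\cal A}_u(z,L)$ occurs at every leaf. The number of possible trees is at most $(5s)^{2dp}$. Put $G_z:=z+[-2L,2L]^d$. The cubes $G_z$ descending from a vertex of scale $L_k$ lie within $|\cdot|_\infty$-distance $3L_k$ of it. Therefore cubes descending from different siblings of that scale are at least $L_k$ apart. The row sum in Lemma \ref{prod} thus satisfies
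\[
Q\le C\sum_{k\ge0}b^{k+1}L_k^{-\alpha}\le CL^{-\alpha},
\]
uniformly in $n$ and in the tree.

Let $\Theta_z$ be the supremum of the minimum of $f$ along a path, taken over paths in $G_z$ from $z+[-L,L]^d$ to $\partial G_z$. This is a $1$-Lipschitz function of $f|_{G_z}$. For $a,\varepsilon>0$, apply Lemma \ref{prod} to
\[
F_z:=-a\min\big(1,(u-\Theta_z)_+/\varepsilon\big).
\]
We have $F_z=0$ on ${\cal A}_u(z,L)$ and $F_z=-a$ outside ${\cal A}_{u-\varepsilon}(z,L)$. Summing over trees gives
\begin{equation}\label{tree}
\pi(u,L_n)\le\Big[(5s)^{2d}\big(\e^{-a}+\pi(u-\varepsilon,L)\big)\exp\big(Ca^2\varepsilon^{-2}L^{-\alpha}\big)\Big]^{b^n}.
\end{equation}

Take $\varepsilon=1$, and choose $a$, then $L$, then $u$ large. The bracket is then less than $1/2$, so $\ell_*<\infty$. Given any $u>\ell_*$, take $\varepsilon<u-\ell_*$, then $a$ large, then $L$ large with $\pi(u-\varepsilon,L)$ small. The bracket is again less than $1/2$. For large $r$, choose $n$ with $L_n\le r/(5\sqrt d)<L_{n+1}$. A path as in the statement realizes one of a bounded number of translates of ${\cal A}_u(0,L_n)$, and $b^n\ge cr^\gamma$. \eop

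\begin{cor}\label{finite}
Let $\ell_0<-\ell_*$ and $0<\gamma<\min(\alpha,1)$. Uniformly in $\ell\le\ell_0$,
\[
\P\big(\text{a bounded component of }\{f\ge\ell\}\text{ meets }B_3\text{ and }B_r^c\big)\le C\e^{-cr^\gamma}.
\]
Moreover, $\UU_\ell\ne\emptyset$ a.s.
\end{cor}

\pf Let $\Gamma_r$ be the event that, for some $s\ge r$, the set $\{f\le\ell_0\}\cap B_{2s}$ contains a path of diameter at least $s$. Proposition \ref{decay}, applied to $-f$ at the scales $2^jr$, gives $\P(\Gamma_r)\le C\e^{-cr^\gamma}$.

Let $G$ be a compact connected $d$-manifold whose boundary lies in $\{f=\ell\}$. By the Jordan--Brouwer theorem its outer boundary is connected, and it has the same diameter as $G$. Hence $\Gamma_r$ occurs whenever such a $G$ meets $B_3$ and has diameter at least $r\ge3$. This gives the first claim.

The set $\{f\le\ell\}$ a.s.\ has no unbounded component, since one would force $\Gamma_r$ for all $r$. Suppose that $\UU_\ell=\emptyset$ too. Then the union of the components of $\{f\ge\ell\}$ and $\{f\le\ell\}$ that meet $B_r$ is a manifold $G$ as above. So $\Gamma_r$ occurs for every $r$, which has probability zero. \eop

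\subsection{Stability of the geometric measures}

Let $g$ be a smooth function with regular value $0$. We denote by $N^g$ any one of the following measures:
\begin{itemize}
\item the {\it volume}, that is, Lebesgue measure on $\{g\ge0\}$;
\item the {\it surface area} of $\{g=0\}$;
\item the {\it Euler curvature}, that is, surface area weighted by the Jacobian of the outward Gauss map of $\{g\ge0\}$ and divided by $|\mathbb S^{d-1}|$.
\end{itemize}
The Euler curvature of a compact component is its Euler characteristic. Let $\UU(g)$ be the union of the unbounded components of $\{g\ge0\}$, and let $M^g$ be the restriction of $N^g$ to $\UU(g)$. Put $M_\ell:=M^{f-\ell}$.

For $L\ge2$, call $g$ {\it $L$-regular} on $B_r$ if $\|g\|_{C^3(B_r)}\le L$ and $|g|+|\nabla g|\ge1/L$ on $B_r$.

\begin{lem}\label{iso}
There is $\kappa_0=\kappa_0(d)$ with the following property. Let $g$ be $L$-regular on $B_r$, $r\ge3$. Let $h$ be smooth and supported in the interior of $B_r$, with $\eta:=L^{\kappa_0}\|h\|_{C^3}\le1$. Then $0$ is a regular value of $g+h$ on $B_r$, and there is a diffeomorphism $\Phi$ of $B_r$ mapping $\{g\ge0\}$ onto $\{g+h\ge0\}$ such that
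\[
|\Phi(x)-x|\le\eta,\qquad|N^{g+h}(\Phi(S))-N^g(S)|\le\eta\quad\text{for all Borel }S\subset B_2.
\]
\end{lem}

\pf Put $g_t:=g+th$, $t\in[0,1]$. If $\kappa_0$ is large, then $|g_t|+|\nabla g_t|\ge3/(4L)$ on $B_r$. Fix a smooth $\psi$ supported in $[-1/4,1/4]$ with $\psi(0)=1$, and let $\Phi_t$ be the flow of
\[
v_t:=-\psi(Lg_t)\,h\,\nabla g_t/|\nabla g_t|^2.
\]
The function $y(t)=g_t(\Phi_t(x))$ solves $y'=h(\Phi_t(x))(1-\psi(Ly))$, so its sign is constant. Hence $\Phi:=\Phi_1$ maps the one set onto the other.

On the support of $v_t$ we have $|\nabla g_t|\ge1/(2L)$. Thus $\|v_t\|_{C^2}\le\epsilon:=L^{\kappa_1}\|h\|_{C^3}$ for some $\kappa_1=\kappa_1(d)$. Gronwall's inequality gives $\|\Phi-{\rm id}\|_{C^2}\le C\epsilon$. The principal curvatures of $\{g=0\}$ are $O(L^2)$. This hypersurface is a Lipschitz graph in balls of radius $cL^{-2}$, so its area in $B_2$ is $O(L^2)$. The map $\Phi$ multiplies the volume and area elements by $1+O(\epsilon)$. It changes the second fundamental form by $O(\epsilon L^2)$, and hence the Jacobian of the Gauss map by $O(\epsilon L^{2d})$. All errors are therefore at most $CL^{2d+2}\epsilon$. Since $L\ge2$, this is at most $\eta$ for large $\kappa_0$. \eop

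The next proof uses local polynomial approximation, an idea of Yomdin (1985).

\begin{lem}\label{mom}
Uniformly for $u$ in a bounded interval,
\begin{equation}\label{bul}
\P(f-u\text{ is not $L$-regular on }B_r)\le Cr^dL^{-1/2},\qquad r\ge1,
\end{equation}
and every moment of $|N^{f-u}|(B_1)$ is bounded.
\end{lem}

\pf Put $g=f-u$. By stationarity it suffices to prove (\ref{bul}) for $r=1$. Outside an event of probability $C/L$ we have $\|g\|_{C^3(B_1)}\le L^{1/(2d)}$. In that case, if $|g|+|\nabla g|<1/L$ somewhere, then $|g|+|\nabla g|<2/L$ at a point of a fixed net of cardinality $CL^{d+1/2}$. At each point this has probability $O(L^{-d-1})$, which proves (\ref{bul}).

Fix an integer $k\ge2$. Let $L\ge2$ now be the least number such that $g$ is $L$-regular on $B_3$ and $\|g\|_{C^{k+3}(B_3)}\le L$. Then $\P(L>t)\le C_kt^{-1/2}$. Put $s:=c_kL^{-(\kappa_0+1)/(k-1)}$ with $c_k$ small.

For $x\in B_1$, let $P$ be the Taylor polynomial of $g$ at $x$ of degree $k+2$. Let $h$ be $P-g$ multiplied by a cutoff at scale $s$, equal to $1$ on $x+B_{2s}$ and supported in $x+B_{3s}$. Then $\|h\|_{C^3}\le C_kLs^k$, so Lemma \ref{iso} applies with $\eta\le s$. Applying it to both parts of a Hahn decomposition gives
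\[
|N^g|(x+B_s)\le|N^P|(x+B_{2s})+2\le C_k.
\]
The last bound is trivial for the volume, and follows from Crofton's formula for the area. The total absolute Euler curvature is the mean number of preimages of a direction under the Gauss map. For almost every direction these are non-degenerate solutions of $d$ polynomial equations, so B\'ezout's theorem bounds their number by $(k+2)^d$.

Covering $B_1$ by such balls gives $|N^g|(B_1)\le C_kL^{d(\kappa_0+1)/(k-1)}$. Since $k$ is arbitrary, all moments are bounded. \eop

Fix a compact interval $I\subset(-\infty,-\ell_*)$. Call a random function {\it admissible} if its law has a density of $L^2$ norm at most $2$ with respect to the law of $t(f-u)$, for some $t\in[1/2,2]$ and $u\in I$.

\begin{prop}\label{couple}
For every $A$ there is $A'$ with the following property. If $g,g'$ are admissible and $\E\|g-g'\|_{C^3(B_r)}\le C_0r^{-A'}$, then
\[
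\|M^g(S)-M^{g'}(S)\|\le Cr^{-A}
\]
for all convex Borel $S\subset B_1$. The constant $C$ depends on $C_0$ but not on $g,g',S,r$.
\end{prop}

\pf An event of probability $\epsilon$ for $t(f-u)$ has probability at most $2\sqrt\epsilon$ for a corresponding admissible function. Likewise, Lemma \ref{mom} bounds the fourth moments of $M^g(S)$ and $M^{g'}(S)$. We may thus assume that $r$ is large.

Let $n$ be large and $A':=(\kappa_0+3)n$. Consider the following conditions:
\begin{enumerate}
\item[(a)] $g$ is $r^n$-regular on $B_r$;
\item[(b)] $\|g-g'\|_{C^3(B_r)}\le r^{-(\kappa_0+2)n}$;
\item[(c)] no bounded component of $\{g\ge0\}$ or $\{g'\ge0\}$ meets both $B_3$ and $B_{r/2}^c$;
\item[(d)] the $r^{-n}$-neighborhood of $\partial S$ has $|N^g|$-measure at most $r^{-n/2}$.
\end{enumerate}
They hold together outside an event of probability $Cr^{d/2-n/4}$. This follows from (\ref{bul}) for (a), Markov's inequality for (b), and Corollary \ref{finite} for (c). For (d), the neighborhood has volume $O(r^{-n})$ by convexity, and the stationary measure $|N^{f-u}|$ has bounded intensity.

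Assume (a)--(d). Let $h$ be $g'-g$ multiplied by a cutoff equal to $1$ on $B_{r-1}$ and supported in $B_{r-1/2}$. Lemma \ref{iso} provides $\Phi$ with $\eta\le r^{-n}$. We claim that
\[
x\in\UU(g)\iff\Phi(x)\in\UU(g'),\qquad x\in B_2.
\]
If $x\in\UU(g)$, a path in $\{g\ge0\}\cap B_{r-2}$ joins $x$ to $\partial B_{r-2}$. Its image lies in $\{g'\ge0\}$, starts in $B_3$ and leaves $B_{r/2}$. By (c), $\Phi(x)\in\UU(g')$. The converse follows in the same way using $\Phi^{-1}$.

Apply Lemma \ref{iso} to the set $\Phi^{-1}(S)\cap\UU(g)$. By the claim, $|M^{g'}(S)-M^g(\Phi^{-1}(S))|\le r^{-n}$. By (d), $|M^g(\Phi^{-1}(S))-M^g(S)|\le r^{-n/2}$. On the exceptional event, use H\"older's inequality and the fourth moments. Taking $n$ large in terms of $A$ completes the proof. \eop

\begin{cor}\label{ql}
For $\ell<-\ell_*$, the measure $M_\ell$ is stationary, isotropic and quasi-local.
\end{cor}

\pf The invariances are clear. Let $f'$ be the sum of $\Pi_rf$ and an independent copy of $f-\Pi_rf$. Then $f'$ has the law of $f$, and Jensen's inequality gives
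\[
\|M_\ell(S)-\E_rM_\ell(S)\|\le\|M^{f-\ell}(S)-M^{f'-\ell}(S)\|.
\]
Now apply (\ref{sob}) and Proposition \ref{couple}. \eop

\section{Applications of Theorem \ref{general} and Proposition \ref{couple}}\label{appl}

Let $M_\ell$ be the volume, surface area or Euler curvature of $\UU_\ell$. Denote its intensity by $\mu(\ell)$, so that $\E M_\ell(S)=\mu(\ell)|S|$. For the volume, $\mu=\theta$. By (\ref{planar}), the condition $\ell<-\ell_*$ means simply $\ell<0$ when $d=2$.

\subsection{Application to monochromatic random waves}

\begin{thm}\label{wave}
Consider Model W and let $\ell<-\ell_*$. Then $\mu$ is differentiable at $\ell$, and
\begin{equation}\label{main}
\Big\|M_\ell(D_R)-\mu(\ell)|D_R|+\tfrac12\ell\mu'(\ell)\int_{D_R}(f^2-1)\Big\|^2\le CR^d\delta_R.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $\mu'(\ell)\ne0$, then
\[
\Var\,M_\ell(D_R)\sim\tfrac12c_d\,{\cal E}_{d-1}\,\ell^2\mu'(\ell)^2R^{d+1},
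\]
and the standardized $M_\ell(D_R)$ is within Wasserstein distance $C\sqrt{\delta_R/R}$ of ${\cal N}(0,1)$.
\item[(ii)] If $\mu'(\ell)=0$, then $\Var\,M_\ell(D_R)\le CR^d\delta_R$.
\item[(iii)] For the volume, $\theta'(\ell)<0$, so case (i) always holds.
\end{enumerate}
\end{thm}

For the unit disc, $c_2=1/\pi$ and ${\cal E}_1=16\pi/3$. This gives the constant $8/3$ of the Introduction.

\medskip
\pf By Corollary \ref{ql}, Theorem \ref{general}(ii) applies. To identify $\lambda$ we change the level by rescaling finitely many coefficients of $f$, as in Beliaev {\it et al.} (2022).

Let $X$ be the standard Gaussian vector formed by an orthonormal basis of $\HH_r$. Its dimension is $\nu\le Cr^d$. For $t\ne1$ close to $1$, put $r:=|t-1|^{-1/(4d)}$ and
\[
g:=tf-\ell,\qquad g':=f+(t-1)\Pi_rf-\ell.
\]
The function $g'$ is obtained from $f-\ell$ by replacing $X$ with $tX$. The likelihood ratio is $Z_t=t^{-\nu}\exp\big((1-t^{-2})|X|^2/2\big)$. Since $\nu|t-1|\to0$, Taylor's formula gives
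\[
\|Z_t-1-(t-1)(|X|^2-\nu)\|\le C\nu^2(t-1)^2=o(|t-1|).
\]
In particular $g$ and $g'$ are admissible, with $I$ a neighborhood of $\ell$. Also $g-g'=(t-1)(f-\Pi_rf)$. Let $\xi$ be as in (\ref{xi}). By (\ref{sob}) and Proposition \ref{couple} with $A=8d$,
\begin{align*}
\mu(\ell/t)=\E M^g(\chi)&=\E[Z_t\xi]+O((t-1)^2)\\
&=\mu(\ell)+(t-1)\,\E[\xi(|X|^2-\nu)]+o(|t-1|).
\end{align*}
Let $h_{2,r}$ be the kernel of $J_2\E_r\xi$. The last expectation is twice the trace of this quadratic form, namely $2\int h_{2,r}(\omega,-\omega)\rho({\rm d}\omega)$. As in the proof of Theorem \ref{general}(ii), $h_{2,r}\to h_2$ uniformly. By (\ref{lam}) the expectation tends to $2\lambda$. Since $\ell\ne0$, it follows that $\mu$ is differentiable at $\ell$ and $2\lambda=-\ell\mu'(\ell)$. Theorem \ref{general}(ii) now gives (\ref{main}), (i) and (ii).

It remains to prove (iii). The set $\UU_\ell$ a.s.\ has nonempty interior, by Corollary \ref{finite}. So does its complement, by ergodicity. Hence there are deterministic points $x\ne y$ and a constant $L$ such that
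\[
p_0:=\P\Big(x\in\UU_\ell,\ y\notin\UU_\ell,\ |x-y|\max_{[x,y]}|\nabla f|\le L\Big)>0.
\]
Cut $[x,y]$ into $n$ equal segments. On this event, some segment starts in $\UU_\ell$ and ends outside it. Its endpoint then belongs to $\UU_{\ell-L/n}\setminus\UU_\ell$. By stationarity,
\[
n\big(\theta(\ell-L/n)-\theta(\ell)\big)\ge p_0.
\]
Letting $n\to\infty$ gives $\theta'(\ell)\le-p_0/L$. \eop

\begin{rem}\label{euler}{\rm
Let $d=2$ and let $D$ be a polygon. By the Gauss--Bonnet formula, the Euler characteristic of $\UU_\ell\cap D_R$ differs from its Euler curvature by at most $1+\#(\{f=\ell\}\cap\partial D_R)$. This number has $L^2$ norm $O(R)$. Thus Theorem \ref{wave}, and also Theorem \ref{long} below, hold for the Euler characteristic itself.}
\end{rem}

\begin{rem}{\rm
The anomalous levels below $-\ell_*$ are exactly the critical points of $\mu$. For the surface area, $\mu$ is positive and tends to $0$ as $\ell\to-\infty$, so case (i) occurs at arbitrarily low levels. We do not prove that case (ii) occurs. In the plane it does if $\{f\ge0\}$ has no unbounded component, as is conjectured. Indeed, compactness then gives $\P(\UU_\ell\cap B_1\ne\emptyset)\to0$ as $\ell\uparrow0$. By Lemma \ref{mom} the surface intensity tends to $0$, so it has a maximum in $(-\infty,0)$.}
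\end{rem}

\subsection{A central limit theorem for long memory fields}

\begin{thm}\label{long}
Consider Model L and let $\ell<-\ell_*$. Then $\mu$ is differentiable at $\ell$, and
\[
R^{\alpha/2-d}\big(M_\ell(D_R)-\mu(\ell)|D_R|\big)\ \stackrel{\cal D}{\longrightarrow}\ {\cal N}\big(0,c_q\,{\cal E}_\alpha\,\mu'(\ell)^2\big)\qquad(R\to\infty),
\]
with convergence of variances. For the volume the limiting variance is positive.
\end{thm}

\pf The variable $\int_{D_R}f$ is Gaussian, with variance asymptotic to $c_q{\cal E}_\alpha R^{2d-\alpha}$. By Corollary \ref{ql} and Theorem \ref{general}(iii), it suffices to show that $\mu'(\ell)=-\lambda$, where $\lambda$ is defined by (\ref{first}). The inequality $\theta'(\ell)<0$ then follows as in Theorem \ref{wave}(iii).

Let $n$ be a large integer. Take a real Schwartz function $\psi$ with $\hat\psi$ supported in $B_1$ and $\psi(x)=1+O(|x|^n)$ near $0$. To construct it, start from a function $\psi_0$ with this spectral support and $\psi_0(0)=1$, and multiply by a Taylor polynomial of $1/\psi_0$.

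Taking Fourier transforms in (\ref{q}) gives $|\hat q(\zeta)|\sim c|\zeta|^{\beta-d}$ as $\zeta\to0$. For large $T$ we can therefore solve $q*w_T=\psi(\cdot/T)$ with $|\hat w_T|\le CT^\beta\1_{B_{1/T}}$. Let $p'$ be the exponent conjugate to the $p$ of (\ref{first}). The Plancherel and Hausdorff--Young theorems give
\[
\|w_T\|\le CT^{\alpha/2},\qquad\|w_T\|_{L^{p'}}\le CT^{\beta-d/p}\to0.
\]
Hence
\[
\E[\xi W(w_T)]=\lambda\psi(0)+\langle k',w_T\rangle\longrightarrow\lambda.
\]

For small $s\ne0$, put $r:=|s|^{-1/(4d)}$, $T:=r^2$ and
\[
g:=f-\ell+s,\qquad g':=f-\ell+s\psi(\cdot/T).
\]
Then $\|g-g'\|_{C^3(B_r)}\le Cr^{-n}$. The function $g'$ is obtained by shifting the white noise by $sw_T$. The Cameron--Martin density of this shift differs from $1+sW(w_T)$ by $O(s^2r^{2\alpha})=o(|s|)$ in $L^2$. So both functions are admissible. For $n$ large enough, Proposition \ref{couple} with $A=8d$ gives
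\[
\mu(\ell-s)=\mu(\ell)+s\,\E[\xi W(w_T)]+o(|s|)=\mu(\ell)+s\lambda+o(|s|).
\]
Thus $\mu'(\ell)=-\lambda$. \eop

\end{document}
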